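\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\cp}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\np}{\mathbb{N}}
\newcommand{\zp}{\mathbb{Z}}
\newcommand{\fp}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\car}{\mathcal{C}}
\newcommand{\rel}{\mathcal{B}}

\newtheorem{lem}{Lemma}
\newtheorem{thr}{Theorem}
\newtheorem{cor}{Corollary}

\newenvironment{preuve}
{\noindent{\textit{Proof. }}}
{\hfill$\square$\par\medskip}

\title{An interpolation theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wood's interpolation criterion and the converse of Abel's theorem fail in every positive characteristic. We classify the transcendental germs of plane curves responsible for this failure. We then prove both theorems for reflexive germs, and we prove the converse of Abel's theorem and the Lie--Wirtinger theorem in all formal groups of finite height.
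\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field. This article is about the following question:
\vskip 1mm
\noindent
{\it Suppose that $N$ smooth formal germs $V_1,\ldots,V_N$ cross a line transversally at distinct points, and that their intersections with the neighbouring lines satisfy an addition law of Abel's type. Must the germs be algebraic, and must they lie on a variety of degree $N$?}
\vskip 1mm
\noindent
Over $\cp$ the answer is positive. Consider germs of hypersurfaces $x_n=f_i(x')$, where $x'=(x_1,\ldots,x_{n-1})$ and the numbers $f_i(0)$ are distinct. Let $Tr_V(x_n)$ be the sum of the last coordinates of the $N$ points at which they meet the line $x'=a_0+a_1x_n$.

\begin{thr} (Wood, \cite{Wood})
Over $\cp$, the germs lie on a hypersurface of degree $N$ exactly when $Tr_V(x_n)$ is an affine function of $a_0$.
\end{thr}

The companion statement for differential forms is the converse of Abel's theorem. It goes back to Lie and Darboux, and was proved by Griffiths \cite{Gr} for zero traces and by Henkin and Passare \cite{HP} for rational traces. Weimann showed that rationality in $a_0$ is enough \cite{We1}, and extended both theorems to toric varieties \cite{We2}. The converse of Abel's theorem is the key to the Lie--Wirtinger characterization of Jacobians \cite{SD,Li1} and to the algebraization of webs \cite{PP}.
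\vskip 1mm
\noindent
These proofs integrate differential equations, and in characteristic $p$ they lose control of $p$-th powers. Little took up the positive characteristic problem in his 1980 thesis. In the recent paper \cite{Li2} he studies the formal Abel relations of plane curves, and sets a general converse as the goal still to be reached. (We know the thesis only through this account.)
\vskip 2mm

From now on $k$ has characteristic $p>0$. In the plane we write $V_i=\{y=f_i(x)\}$, with $f_i\in k[[x]]$ and distinct $c_i=f_i(0)$, and we call $V=V_1\cup\cdots\cup V_N$ a \emph{family}. The line $l_{a,b}=\{x=a+by\}$ meets $V_i$ at a point $P_i(a,b)=(x_i,y_i)$ with coordinates in $k[[a,b]]$. The trace of a collection $\omega=(\omega_i)$ of $1$-forms on the germs is
$$
Tr_V\,\omega:=\sum_{i=1}^N P_i^*\omega_i .
$$
It is \emph{rational in $a$} if its coefficients belong to $k((b))(a)$. Wood's condition implies this for $\omega=dx$, because $\sum x_i=Na+b\sum y_i$.
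\vskip 1mm
\noindent
A series $\Lambda(t)=\sum_j\lambda_jt^{p^j}$ is called additive. Take a transcendental additive series, say $f=\sum_j x^{p^{j!}}$, and the germs $y=c+f(x)$, where $c$ runs over a finite subgroup of $(k,+)$ with at least three elements. The equation $x-bf(x)=a+bc$ is additive, so $\sum x_c=\sum y_c=0$. Thus both classical theorems are false in characteristic $p$. This example is elementary and may have been noticed before. Our main task is to find all such examples. They are of two types:
\begin{enumerate}
\item[(1)] the germs $t\mapsto[v+\Lambda(t)]\in\pp^2$, where $v\in k^3\setminus\{0\}$ and $\Lambda$ is a triple of additive series with $\Lambda'(0)\notin kv$;
\item[(2)] for $p=2$, the germs $\Lambda_1(x)+\Lambda_2(y)+\Lambda_3(xy)=0$, where $(x,y)$ are affine coordinates centred at the base point, the $\Lambda_j$ are additive, and $(\Lambda_1'(0),\Lambda_2'(0))\ne(0,0)$.
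\end{enumerate}
The classification holds at the generic point of the germ, in the following sense. Let $D^{(r)}$ be the Hasse derivatives, and let $\iota:k((x))\to\Omega$ be a $k$-embedding into an algebraically closed field. Put
$$
\psi^\iota(t):=\sum_{r\ge0}\iota(D^{(r)}\psi)\,t^r\in\Omega[[t]],\qquad \psi\in k((x)).
$$
The germ $t\mapsto(x^\iota,f^\iota)$ over $\Omega$ is a \emph{generic expansion} of $\{y=f(x)\}$. We call a germ \emph{additive}, resp.\ \emph{quadratic}, if one of its generic expansions has type (1), resp.\ (2).

\begin{thr}
Every germ of type (1), resp.\ (2), belongs to a family of three, resp.\ four, germs carrying non-zero forms with zero trace.

Conversely, let $V$ be any family and suppose that $Tr_V\,\omega$ is rational in $a$. Then every germ $V_i$ with $\omega_i\ne0$ is algebraic, additive, or (if $p=2$) quadratic.
\end{thr}

A germ is \emph{strange} if all its tangent lines pass through one point. Additive and quadratic germs are strange, so any germ which is not strange is forced to be algebraic, whatever the other germs may be.
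\vskip 1mm
\noindent
The degree is a separate matter. Three branches $y=c+f(x)$, $c=0,1,2$, of the irreducible curve $y^p-y=x$ satisfy $x_0-2x_1+x_2=0$, although the curve has degree $p>3$ as soon as $p\ge5$. Call $V_i$ \emph{reflexive} if $f_i''\neq0$; this requires $p\ne2$. For such germs the classical statement holds.

\begin{thr}
Let $V_1,\ldots,V_N$ be reflexive and let all the $\omega_i$ be non-zero. Then $Tr_V\,\omega$ is rational in $a$ if and only if $V$ lies on an algebraic curve $\wt V$ of degree $N$ and the $\omega_i$ are the restrictions of a rational form on $\wt V$.
\end{thr}

\begin{cor}
Theorem 1 holds in every dimension over an algebraically closed field of odd characteristic, provided that no $f_i$ has identically zero Hessian matrix.
\end{cor}

Abel relations naturally take place in a formal group, and our counterexamples live in the additive group. A commutative formal Lie group $G$ has \emph{finite height} if multiplication by $p$ is an isogeny. This is the case for the formal group of a torus or of an abelian variety. In such groups there is no exception at all.

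Let $V_1,\ldots,V_N\subset\pp^n$ be smooth germs of curves, transversal to the hyperplane $H_0=\{X_0=0\}$ at distinct points $P_i$. Let $P_i(a)$ be the point of $V_i$ on the hyperplane $X_0=a_1X_1+\cdots+a_nX_n$. If $V$ lies on a reduced curve $\wt V$ of degree $N$, we denote by $\widehat J$ the formal completion of $Pic(\wt V)$ at the origin, and by $\alpha_i:V_i\to\widehat J$ the Abel map $P\mapsto[P-P_i]$.

\begin{thr}
Let $G$ have finite height, and let $\gamma_i:(V_i,P_i)\to(G,0)$ be morphisms whose differentials are not identically zero. The relation
$$
\gamma_1(P_1(a))+\cdots+\gamma_N(P_N(a))=0
$$
holds in $G$ if and only if $V$ lies on a reduced curve of degree $N$ and $\gamma_i=h\circ\alpha_i$ for a homomorphism $h:\widehat J\to G$.
\end{thr}

\begin{cor} (Lie--Wirtinger theorem in characteristic $p$)
Let $G$ have finite height and dimension $g\ge3$, and let $\Theta\subset G$ be a smooth formal hypersurface with \'etale Gauss map. Suppose that $\Theta$ has two parametrizations
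$$
\gamma_1(t_1)+\cdots+\gamma_{g-1}(t_{g-1})\qquad\text{and}\qquad-\gamma_g(t_g)-\cdots-\gamma_{2g-2}(t_{2g-2}),
$$
where $\gamma_i(0)=0$ and any $g-1$ of the vectors $\gamma_i'(0)$ are independent. Then $G$ is the formal Jacobian of a reduced curve of degree $2g-2$ in $\pp^{g-1}$, and the $\gamma_i$ are its Abel maps.
\end{cor}

The proof of Theorem 2 uses the Cartier operator in place of the shock wave equation of \cite{HP,We2}. The space of relations is stable under this operator. If that space has finite dimension, algebraicity comes from the argument of Christol's theorem \cite{Ch}, for whose geometric form see \cite{Br}. If it has infinite dimension, we show that one germ can be removed from the family. To recognize the exceptional germs we adapt Ax's use of horizontal differentials \cite{Ax}, which Kowalski \cite{Ko} carried to characteristic $p$. Theorem 3 adds a monodromy argument of the kind used for uniform position \cite{Ra}. Theorem 4 is independent of the others. It rests on Witt's necklace identity and on a residue argument familiar from the Krichever correspondence.
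\vskip 1mm
\noindent
Two questions are left open. We do not classify the relations carried by algebraic non-reflexive germs in the additive group, and we do not treat maps $\gamma_i$ with zero differential.
\vskip 2mm

Theorem 2 is proved in Section 2. Theorems 3 and 4, each with its corollary, are proved in Sections 3 and 4.

\section{Proof of Theorem 2}

\subsection{Direct implication}

Consider a germ of type (1). Choose homogeneous coordinates such that the line $X=0$ contains $[v]$ but not $[\Lambda'(0)]$. In the plane $\{X=0\}\subset k^3$, put $v_1=v$, take $v_2$ independent of $v_1$, and put $v_3=-v_1-v_2$. We may assume $Z(v_i)\neq0$. The germ $t\mapsto[v_i+\Lambda(t)]$ meets $X=aZ+bY$ at the solution $t_i$ of
$$
\Lambda_X(t)-a\Lambda_Z(t)-b\Lambda_Y(t)=aZ(v_i)+bY(v_i).
$$
The left side is an invertible additive series, and the three right sides add up to zero. Hence $t_1+t_2+t_3=0$, and the forms $dt$ have zero trace.
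\vskip 1mm
\noindent
For type (2) we may assume $\Lambda_2'(0)\ne0$. Let $c$ run over a subgroup of $k$ of order $4$, and consider the germs $\Lambda_1(x)+\Lambda_2(y-c)+\Lambda_3(xy)=0$ at $(0,c)$. On $l_{a,b}$ we have $xy=ay+by^2$. Adding the four equations, we find that $e=\sum y_c$ satisfies
$$
\Lambda_1(be)+\Lambda_2(e)+\Lambda_3(ae+be^2)=0.
$$
So $e=0$ and $\sum x_c=0$. The forms $dx$ have zero trace.

\subsection{Converse implication}

We first record some properties of generic expansions. The map $\psi\mapsto\psi^\iota$ is a ring homomorphism commuting with differentiation. A change of local parameter only reparametrizes the expansion. A generic expansion of a generic expansion is again one, for the embedding $\psi\mapsto\iota'(\psi^\iota)$. Finally, $k$-linearly independent series have a non-zero Wronskian $\det(D^{(r_i)}\psi_j)$ for suitable $r_i$, so their expansions are independent over $\Omega$. Strangeness means that $1,f',f-xf'$ are dependent. Therefore a germ is algebraic, strange or reflexive if and only if its generic expansions are.
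\vskip 2mm

For a collection of forms $\phi=(\phi_i(x)dx)$ put
$$
T(\phi):=\sum_{i=1}^N\frac{\phi_i(x_i)}{1-bf_i'(x_i)}\in k[[a,b]].
$$
Then $Tr_V\,\phi=T(\phi)\,da+T(y\phi)\,db$ and $T(x\phi)=aT(\phi)+bT(y\phi)$. Given a non-zero $Q\in k[[b]][a]$ and an integer $d\ge\deg_aQ$, define the $k$-vector space
$$
\rel=\rel(Q,d):=\{\phi\,:\ Q\cdot T(\phi)\text{ is a polynomial of degree at most }d\text{ in }a\}.
$$
Let $B_i$ be its projection to the forms on $V_i$. Under the hypothesis of Theorem 2 we can choose $(Q,d)$ so that
\begin{equation}\tag{$*$}
\omega,\ x\omega,\ y\omega\in\rel .
\end{equation}

If $z\in k((x))$ and $dz\ne0$, every $\psi\in k((x))$ is uniquely a sum $\sum_{s=0}^{p-1}z^s\psi_s^p$. The Cartier operator $\car$ satisfies $\car(z^{p-1-s}\psi\,dz)=\psi_s\,dz$. We also use the Cartier operator on $2$-forms in two variables. Both are independent of coordinates and satisfy $\car(u^p\,\cdot)=u\,\car(\cdot)$. Call a space of forms on a plane germ \emph{stable} if it is preserved by $\phi\mapsto\car(F\phi)$ for all $F\in k[x,y]$ of degree at most $p-1$.

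\begin{lem}
Each $B_i$ is stable.
\end{lem}
\begin{preuve}
In the coordinates $(x_i,b)$ of $k[[a,b]]$, the $i$-th term of $T(\phi)\,da\wedge db$ is $\phi_i(x)\,dx\wedge db$, and $a=x-by$. Let $0\le m\le s\le p-1$. In the binomial expansion of $a^sb^{p-1-m}$, only the term containing $y^m$ has an exponent of $b$ congruent to $p-1$. Hence
$$
\car\big(a^sb^{p-1-m}\,T(\phi)\,da\wedge db\big)=(-1)^m\binom sm\,T\big(\car(x^{s-m}y^m\phi)\big)\,da\wedge db ,
$$
and the binomial coefficient is non-zero. If $T(\phi)=A/Q$ with $\deg_aA\le d$, the left side equals $Q^{-1}\car(a^sb^{p-1-m}AQ^{p-1}da\wedge db)$. The numerator has degree at most $(d+(p-1)\deg_aQ)/p\le d$ in $a$. So $\car(x^{s-m}y^m\phi)\in\rel$.
\end{preuve}

The space $\rel$ may have infinite dimension. The next lemma shows how to get around this. Fix a non-zero meromorphic form $\eta$ on $V_1$, and let $\Delta$ be one of the two operators $\phi\mapsto\phi/\eta$ and $\phi\mapsto d(\phi/\eta)/\eta$. On a generic expansion of $V_1$ we define $\Delta$ by means of $\eta^\iota$.

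\begin{lem}
Suppose that $\Delta(B_1)$ has infinite dimension. Then $N\ge2$, and for each $j\ne1$ there is a family consisting of generic expansions of the $V_i$, $i\ne j$, for which $\Delta(B_1)\ne0$ (for a suitable $Q$).

Moreover, whenever $\Delta(B_1)\neq0$, there is a family whose first germ is a generic expansion of $V_1$ and for which $\Delta(B_1)$ is non-zero and has finite dimension.
\end{lem}
\begin{preuve}
Dividing $Q$ by a power of $b$, we may assume $Q(a,0)\ne0$. If $N=1$, then $Q(a,0)\phi_1(a)$ is a polynomial of degree at most $d$, so $B_1$ has finite dimension.

We now describe how to move the base line. Take $a^*,b^*\in sk[[s]]$, and let $\Omega$ be an algebraic closure of $k((s))$. If $x_i(a^*,b^*)\neq0$, the substitution $x\mapsto x_i(a^*,b^*)$ defines an embedding $\iota_i$ and a generic expansion of $V_i$. In the coordinates $(x-a^*-b^*y,\ y)$ these expansions form a family over $\Omega$. The $i$-th term of the new function $T$, evaluated on $\phi_i^{\iota_i}$, is the $i$-th term of $T(\phi)(a^*+a,b^*+b)$. Put $Q^*=Q(a^*+a,b^*+b)$.

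Choose $(a^*,b^*)=(-c_js,s)$, the generic line through the base point of $V_j$. Then $x_j(a^*,b^*)=0$, while $x_i(a^*,b^*)\ne0$ for $i\neq j$. Let $r\geq1$. The condition $\phi_j=O(x^r)$ has finite codimension in $\rel$, so it is satisfied by some $\phi$ with $\Delta\phi_1\neq0$. The $j$-th term of $T(\phi)(a^*+a,b^*+b)$ then lies in the ideal $(a,b)^r$. Consequently a scalar multiple $\phi^*$ of $(\phi_i^{\iota_i})_{i\ne j}$ has the following properties:
\begin{itemize}
\item $\Delta\phi_1^*$ takes the value $1$ at the new base point;
\item the coefficient of $a^mb^n$ in $Q^*\,T(\phi^*)$ vanishes for $m>d$ and $m+n<r$.
\end{itemize}
As $r$ varies, these conditions form a system of linear equations over $\Omega$ in the Taylor coefficients of $\phi^*$. Each equation involves finitely many unknowns, and each finite subsystem has a solution. So the whole system has a solution. This proves the first assertion.

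For the second, move the base line once with $(a^*,b^*)=(s,0)$, keeping all the germs. Then apply the first assertion as long as $\Delta(B_1)$ has infinite dimension.
\end{preuve}

The next two lemmas concern a single germ.

\begin{lem}
Let $B\neq0$ be a stable space of finite dimension on the germ $y=f(x)$. Then the elements of $B$ are algebraic over $k(x)$, and the germ is algebraic or strange.
\end{lem}
\begin{preuve}
Let $z=\lambda x+\mu y$ with $dz\ne0$, and write a basis of $B$ as $\psi_\alpha dz$. Stability under $\car(z^s\,\cdot)$ gives equations $\psi_\alpha=\sum_\beta M_{\alpha\beta}(z)\psi_\beta^p$ with polynomial coefficients. So the finitely generated field $k(z,(\psi_\alpha))$ has no non-zero differential over $k(z)$, and it is algebraic over $k(z)$. This is Christol's argument.

If $\dim B\ge2$, the ratio of two independent elements is a non-constant function which does not depend on $z$. It is algebraic over $k(z)$ for two independent choices of $z$. Hence the germ is algebraic.

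Suppose that $B=k\phi$ and that the germ is transcendental. There is a linear form $\ell$ on the polynomials of degree at most $p-1$ with $\car(F\phi)=\ell(F)^{1/p}\phi$. The decomposition of $\phi/dz$ in powers of $z$ becomes
$$
(dz/\phi)^{p-1}=\sum_{s=0}^{p-1}z^{p-1-s}\,\ell(z^s).
$$
Define a ternary form of degree $p-1$ by $h(\lambda,\mu,\nu)=\ell\big((\lambda x+\mu y+\nu)^{p-1}\big)$. Since $\binom{p-1}s=(-1)^s$, we obtain on the germ
$$
h(\lambda,\mu,-\lambda x-\mu y)=\Big(\lambda\frac{dx}\phi+\mu\frac{dy}\phi\Big)^{p-1},
$$
identically in $(\lambda,\mu)$. Thus the curve $\{h=0\}$ of the dual plane meets the line $\lambda x+\mu y+\nu=0$ in a single point. This line is generic over $k$, because the germ is Zariski dense. So the reduced curve $\{h=0\}$ is a line, and $h=(S_1\lambda+S_2\mu+S_3\nu)^{p-1}$. It follows that $(dx:dy)=(S_1-S_3x:S_2-S_3y)$. All tangents pass through $[S_1:S_2:S_3]$.
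\end{preuve}

Lemmas 1--3, with $\Delta\phi=\phi/dx$, already show that
\begin{equation}\tag{$**$}
\text{if }B_1\ne0,\text{ then }V_1\text{ is algebraic or strange.}
\end{equation}
For a strange germ we send the common point of the tangents to infinity in the $x$-direction. Then $dy=0$, so $y=g^p$. Write $\psi=\sum_{s<p}x^s\psi_s^p$. Stability of a space $B\,dx$ implies
\begin{equation}\tag{$\dagger$}
\psi\in B,\quad 0\le m\le s\le p-1\quad\Longrightarrow\quad \psi_s\,g^m\in B .
\end{equation}

\begin{lem}
Let $g\in k[[x]]$ be transcendental over $k(x)$. Let $B\subset k[[x]]$ be a subspace satisfying $(\dagger)$, such that $\{\psi':\psi\in B\}$ is non-zero and has finite dimension. Then the germ $y=g(x)^p$ has type (1), or $p=2$ and it has type (2).
\end{lem}
\begin{preuve}
The derivative $\psi'$ determines $\psi_1,\ldots,\psi_{p-1}$. So the span $U$ of the series $\psi_sg^m$, with $\psi\in B$ and $0\le m<s$, is non-zero and has finite dimension. By $(\dagger)$, the space $W:=U+gU$ is contained in $B$. Each $\psi\in B$ is the sum of $\psi_0^p$, where $\psi_0\in B$, and of an element of
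$$
\Pi:=\operatorname{span}\{x^s\psi_s^p:\ \psi\in B,\ s\ge1\}.
$$
Iterating, we get
\begin{equation}\tag{$\ddagger$}
\psi=\psi(0)+\sum_{j\ge0}\pi_j^{\,p^j},\qquad \pi_j\in\Pi .
\end{equation}

\noindent\emph{Step 1: derivations with constant values.} Let $R=k(x,W)$, a finitely generated field containing $g$. For all $\psi\in B$ and $r\ge1$ we have $D^{(r)}\psi\in k[x,W^p]$. This follows by induction on $r$ from the Leibniz rule applied to $\sum x^s\psi_s^p$, because $D^{(r)}(u^p)$ is $(D^{(r/p)}u)^p$ or $0$, and $\psi_s\in W$ for $s\geq1$. In particular, Taylor expansion is a homomorphism $\tau:R\to R[[t]]$.

Let $w_1,\ldots,w_m\in B\cap R$ generate $R$ over $k(x)$. We claim that the $k(x)$-derivations of $R$ have an $R$-basis whose members take values in $k$ on all the $w_i$. Let $\delta$ be any such derivation, acting on $R[[t]]$ through the coefficients. It kills $k[x,W^p]$. So $\delta\circ\tau$ is a derivation along $\tau$ which kills $k(x)$ and sends $w_i$ to $\delta w_i$. Thus a relation $\sum\lambda_i\,dw_i=0$ in $\Omega_{R/k(x)}$ gives $\sum\tau(\lambda_i)\,\delta w_i=0$ for every $\delta$. The space of these relations is therefore stable under all the $D^{(r)}$. Its reduced echelon basis is killed by $D^{(r)}$ for $r\geq1$, so it has entries in $k$. The derivations form the annihilator of this space, which proves the claim.

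As $R$ is transcendental over $k(x)$, there is a derivation $\delta\neq0$ with $\delta(W)\subset k$. For $\theta\in U$,
\begin{equation}\tag{$\S$}
\theta\,\delta g=\delta(\theta g)-g\,\delta\theta ,\qquad\text{where }\delta(\theta g),\ \delta\theta\in k.
\end{equation}
If $\delta g$ were zero, $\delta$ would vanish on $W$. So $\alpha:=1/\delta g$ is defined, and $U\subset k\alpha+k\alpha g$.
\vskip 1mm
\noindent\emph{Step 2: the case $\dim U=1$.} Let $U=k\theta$. Then $\psi_s=0$ for $s\ge2$, since otherwise $\psi_s$ and $\psi_sg$ would be independent elements of $U$. So $\Pi=k\xi$ with $\xi=x\theta^p$. By $(\ddagger)$, each of $\theta$ and $\theta g$ is a constant plus an additive series in $\xi$. We have $\theta(0)\ne0$, since otherwise $\operatorname{ord}\theta\ge\operatorname{ord}\xi>\operatorname{ord}\theta$. Hence $\xi$ is a local parameter, and the homogeneous coordinates $[\xi:(\theta g)^p:\theta^p]$ show that the germ has type (1).
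\vskip 1mm
\noindent\emph{Step 3: the case $\dim U=2$.} Now $U=k\alpha+k\alpha g$. Formula $(\S)$ gives $\delta(\alpha g)=1$ and $\delta\alpha=0$ when $\theta=\alpha$. It gives $\delta(\alpha g)=-1$ when $\theta=\alpha g$. Hence $p=2$.

The space $U$ determines $\alpha$, and so $\delta g$, up to a constant. We saw that a derivation with constant values on $W$ is zero if it kills $g$. So $\delta$ spans all the $k(x)$-derivations of $R$. It follows that $\ker\delta=R^2+xR^2$, and, by Step 1, that $\delta(B\cap R)\subset k$.

Write $\alpha=\alpha_0^2+x\alpha_1^2$. The components of $\alpha g^2\in W$ are $\alpha_0g$ and $\alpha_1g$. So $\alpha_1$ and $\alpha_1g$ both belong to $U$, and $\alpha_1=c\alpha$ with $c\in k$. Since $\delta\alpha=0$, we have $\alpha_0\in R$. Thus $\alpha_0$ and $\alpha_0g$ belong to $B\cap R$, and the computation $(\S)$ gives $\alpha_0=\alpha(\lambda+\mu g)$ with $\lambda,\mu\in k$. Put $(X,Y,Z)=(x\alpha,y\alpha,\alpha)$. Dividing $\alpha=\alpha_0^2+x\alpha_1^2$ by $\alpha$, we find
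$$
c^2X+\mu^2Y+\lambda^2Z=1 .
$$
So $X,Y,Z$ are affine functions on a chart containing the germ.

Here $\Pi$ is contained in the span of $XZ$ and $XY$. Let $\overline B$ be the space of series of the form constant $+\,\Lambda(XZ)+\wt\Lambda(XY)$, with $\Lambda,\wt\Lambda$ additive. It contains $B$ by $(\ddagger)$, and it is closed under squaring. So it contains $Y$, $Z$ and $YZ=(\alpha g)^2$. It also contains $X$: use the linear relation above if $c\ne0$, and its product with $X$ if $c=0$. Hence $\overline B$ contains every quadratic form in $X,Y,Z$. If $(u,v)$ are affine coordinates of the new chart centred at the base point, then $u,v,uv\in\overline B$.

Additive series form an Ore domain under composition, so three elements of a left module with two generators are dependent. This gives a non-trivial relation $\Lambda_1(u)+\Lambda_2(v)+\Lambda_3(uv)=0$ on the germ. After taking square roots, some $\Lambda_j'(0)$ is non-zero. If only $\Lambda_3'(0)$ were non-zero, we would have $d(uv)=0$, and all tangents would pass through the base point. This is impossible, as they already pass through $[1:0:0]$ and the germ is not a line. So the germ has type (2).
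\end{preuve}

We can now finish the proof. Suppose that $\omega_1\ne0$ and that $V_1$ is transcendental. By $(*)$ and $(**)$, $V_1$ is strange. Choose another affine chart, with coordinates $(\bar x,\bar y)$, such that $d\bar y=0$ on $V_1$. Let $\zeta(x,y)$ be the affine equation of its line at infinity. If $\bar F(\bar x,\bar y)$ has degree at most $p-1$, then $F=\zeta^{p-1}\bar F$ is a polynomial in $(x,y)$ of degree at most $p-1$, and $\car(\bar F\phi/\zeta)=\car(F\phi)/\zeta$. So division by $\zeta$ turns stable spaces for the old chart into stable spaces for the new one.

Put $\eta=\zeta\,d\bar x$ and $\Delta\phi=d(\phi/\eta)/\eta$. By $(*)$, $B_1$ contains $\zeta\omega_1$ and $\bar x\zeta\omega_1$, and $\Delta$ cannot kill both. By Lemma 2 we may replace $V_1$ by a generic expansion for which $\Delta(B_1)$ is non-zero and has finite dimension. The base point now lies in the new chart, and $\bar x$ minus a constant is a local parameter. Lemma 4 applies to $B_1/\eta$, and shows that $V_1$ is additive or quadratic. $\hfill\square$

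\section{Proof of Theorem 3}

If $\wt V$ has degree $N$, the $P_i(a,b)$ are all its points on $l_{a,b}$, so rational forms have rational traces. For the converse we first treat algebraic data.

\begin{lem}
Let the $V_i$ be reflexive and algebraic. Let the $\phi_i\neq0$ be algebraic over $k(x)$, and suppose that $T(\phi)\in k((b))(a)$. If $C$ is the irreducible curve containing $V_1$, then $C$ contains $\deg C$ of the germs, and on these the $\phi_i\,dx$ are the restrictions of one rational form on $C$.
\end{lem}
\begin{preuve}
We write $\phi_i$ for $\phi_i(x_i)$, and $J(P)$ for the value of $(1-b\,dy/dx)^{-1}$ at $P$. Thus $T(\phi)=\sum u_i$ with $u_i=\phi_iJ(P_i)$. The pairs $(P_i,\phi_i)$ are separable algebraic over $k(a,b)$. Let $\Sigma$ be the set of these pairs, and let $M$ be the field generated by their conjugates. The group $Gal(M/k(a,b))$ is $2$-transitive on $C\cap l_{a,b}$, because $C\times C$ is irreducible.

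Since $f_1''\ne0$, there is a point $O\in C$, separable over $k(b)$, at which $dx=b\,dy$. It is generic over $k$, and the tangent at $O$ has contact of order $2$. This tangent is $l_{a^*,b}$, where $a^*=x(O)-by(O)$. Differentiation gives $da^*/db=-y(O)$, so $a^*$ determines $O$.

Let $w$ be a valuation of $M$, trivial on $k(b)$, above the place $a=a^*$. A conjugate $(P,\varphi)$ of an element of $\Sigma$ specializes at $w$ to a point of $l_{a^*,b}$ on the corresponding curve. This point is finite, since $b$ is transcendental. It is not $k$-rational, since otherwise $da^*/db\in k$. So it is a generic point of that curve, at which $\varphi$ is an unramified unit. If $l_{a^*,b}$ is tangent there, the formula for $da^*/db$ shows that the point is $O$ and the curve is $C$.

The inertia group of $w$ is therefore generated by an involution $\sigma$. It exchanges the two points $P',P''$ of $C\cap l_{a,b}$ which specialize to $O$, and it fixes every conjugate pair $(P,\varphi)$ with $P\ne P',P''$. With integral normalization, $w(J(P'))=-1$, and non-zero elements fixed by $\sigma$ have even valuation. Moreover $\sigma$ fixes $T(\phi)$. Indeed this element of $k((b))(a)$ is algebraic over $k(a,b)$, so it lies in a constant field extension of $k(b)(a)$.

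We claim that $\sigma\Sigma=\Sigma$. Suppose that $P'=P_i$. If $P''$ were not one of the $P_j$, then $\sigma$ would fix $u_i$, which has valuation $-1$. So $P''=P_j$ for some $j$, and $\sigma$ fixes $u_i+u_j$. Then it also fixes
$$
u_i-\sigma u_j=(\phi_i-\sigma\phi_j)\,J(P_i).
$$
The first factor is algebraic over $k(x_i)$, a field on which $w$ is trivial. So it is a unit or zero, and parity forces it to be zero. This proves the claim, for $\sigma$ and for all its conjugates.

By $2$-transitivity, $P_1$ is exchanged with any other point of $C\cap l_{a,b}$ by some conjugate of $\sigma$. So all these points are among the $P_j$, and $C$ contains $\deg C\geq2$ germs. Let $\sigma$ exchange $P_1$ and $P_j$. The fields $k(P_1)$ and $k(P_j)$ are algebraically independent over $k$, and their compositum is a finite separable extension of $k(a,b)$. So any $k(P_1)$-conjugate of $\phi_1$ has the form $\gamma\phi_1$, where $\gamma\in Gal(M/k(a,b))$ fixes $P_1$, $P_j$ and $\phi_j$. The involution $\gamma\sigma\gamma^{-1}$ sends $(P_j,\phi_j)$ to $(P_1,\gamma\phi_1)$ and preserves $\Sigma$. Hence $\gamma\phi_1=\phi_1$. Thus $\phi_1=\rho(P_1)$ for some $\rho\in k(C)$, and $\phi_j=\sigma\phi_1=\rho(P_j)$.
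\end{preuve}

A reflexive germ is not strange, since differentiating $\lambda+\mu f'+\nu(f-xf')=0$ gives $(\mu-\nu x)f''=0$. By $(**)$, a reflexive germ with $B_i\ne0$ is therefore algebraic.

We show by induction on $N$, over all algebraically closed fields, that every $B_i$ has finite dimension when all the germs are reflexive. Once this is known for a family, Lemma 3 shows that the components of any $\phi\in\rel$ are algebraic. Lemma 5 then applies to the germs on which $\phi$ is non-zero.

Suppose that $B_1$ has infinite dimension, and let $C$ be the irreducible curve containing $V_1$. By Lemma 2, $N\geq2$. By the same lemma and the induction hypothesis, for each $j\ne1$ the curve $C$ contains $\deg C$ of the germs $V_i$ with $i\ne j$. Since $\deg C\ge2$, we may choose $j\neq1$ with $V_j\subset C$. Then $C$ meets the line $x=0$ in $\deg C+1$ points, which is absurd.

So Lemma 5 applies to $\omega\in\rel$ and to each of the germs. The union of the resulting curves is $\wt V$. $\hfill\square$
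\vskip 2mm
\noindent
{\it Proof of Corollary 1.} Let $e_j$ be the $j$-th elementary symmetric function of $f_1,\ldots,f_N$. The germs lie on a hypersurface of degree $N$ if and only if each $e_j$ is a polynomial of degree at most $j$. In that case, the two highest coefficients of the equation restricted to a line show that $Tr_V(x_n)$ is affine in $a_0$.

Conversely, let $\xi,\lambda$ be $(n-1)$-tuples of indeterminates. Consider the plane germs $y=f_i(\xi+\lambda x)$ over an algebraic closure of the fraction field of $k[\lambda][[\xi]]$. They are reflexive, because $p$ is odd and the Hessians are non-zero. Their trace of $y$ is $Tr_V(x_n)(\xi+\lambda a,\lambda b)$, which is affine in $a$. Theorem 3, applied to $dx$, shows that $e_j(\xi+\lambda x)$ is a polynomial of degree at most $j$ in $x$. Now put $\xi=0$. $\hfill\square$

\section{Proof of Theorem 4}

If $V$ lies on a curve of degree $N$, then $\sum\alpha_i(P_i(a))=0$, since hyperplane sections are linearly equivalent. We prove the converse. The idea is to extend the relation from hyperplanes to all hypersurfaces close to a multiple of $H_0$.
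\vskip 1mm
\noindent
Put $s_m=X_m/X_0$ and $A=k[s_1,\ldots,s_n]$. We may assume that $X_1(P_i)\neq0$ for all $i$, so that $x=1/s_1$ is a local parameter on each germ. Let $(R,\mathfrak m)$ be an Artin local $k$-algebra and let $F\in1+\mathfrak m\otimes A$. On $V_i$, Weierstrass preparation writes $F$ as a unit of $R[[x]]$ times $x^{-r}E_i(x)$, where $E_i$ is monic and congruent to $x^r$ modulo $\mathfrak m$. The sum in $G$ of the values of $\gamma_i$ at the roots of $E_i$ is a symmetric series in these roots, so it defines an element of $G(R)$. Adding over $i$, we get a homomorphism
$$
F\longmapsto\langle F\rangle\in G(R).
$$
It is natural in $R$, and extends to complete local rings by passing to the limit. The hypothesis reads $\langle1-\sum a_ms_m\rangle=0$.

\begin{lem}
We have $\langle F\rangle=0$ for all $F$.
\end{lem}
\begin{preuve}
There is a unique factorization
$$
1-z_1-\cdots-z_n=\prod_\mu w_\mu(z^\mu),\qquad w_\mu\in1+T\zp[[T]],
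$$
where $\mu$ runs over the primitive vectors of $\np^n$. This is the necklace identity, grouped along rays. For $w\in1+Tk[[T]]$ put $S_\mu(w)=\langle w(Ts^\mu)\rangle\in G(k[[T]])$. The hypothesis gives $\sum_\mu S_\mu(w_\mu)(a^\mu)=0$. Distinct rays involve distinct monomials, and the group law is additive to first order. Looking at the terms of lowest degree, we conclude that $S_\mu(w_\mu)=0$ for each $\mu$.

We regard $1+Tk[[T]]$ as the ring $\mathbb W(k)$ of big Witt vectors \cite[\S17]{Haz}. Its addition is the product of series, and multiplication by $1-\lambda T$ is the substitution $T\mapsto\lambda T$. The kernel $I$ of $S_\mu$ is a closed subgroup stable under these substitutions. Sums of elements $1-\lambda T$ are dense, so $I$ is an ideal. The group $G(k[[T]])$ has no $p$-torsion, because the kernel of $p$ on $G$ is finite and infinitesimal while $k[[T]]$ is reduced. So $pw\in I$ implies $w\in I$.

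The ring $\mathbb W(k)$ is a product of copies of the $p$-typical Witt ring $W(k)$, indexed by the integers $d$ prime to $p$. For a Witt vector over $\zp$ with ghost components $(g_m)$, the $d$-th factor of its image is the $p$-adic integer $\lim_jg_{dp^j}$. Taking logarithms in the factorization above, we find that the ghost components of $w_\mu$ are
$$
g_m=\frac1{|\mu|}\,\frac{(m|\mu|)!}{(m\mu_1)!\cdots(m\mu_n)!}\,.
$$
By Legendre's formula, the $p$-adic valuation of $g_{dp^j}$ does not depend on $j$. So every factor of $w_\mu\in I$ is a power of $p$ times a unit. Hence $I$ contains the idempotent of each factor. Being closed, it is the whole ring.

Taking $w=1-T^m$, we get $\langle1-Ts^\nu\rangle=0$ for all $\nu\neq0$. The same is obvious for $\nu=0$. Every $F$ is a finite product of elements $1-\varepsilon s^\nu$ with $\varepsilon\in\mathfrak m$, and the lemma follows.
\end{preuve}

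Choose an invariant form $\eta$ on $G$ such that all the $\omega_i=\gamma_i^*\eta$ are non-zero. Apply Lemma 6 to $F=1+\varepsilon u$, with $u\in A$ and $\varepsilon^2=0$. The pull-back of $\eta$ by the sum over the roots $t_1,\ldots,t_r$ of $E_i$ is $\sum_m\omega_i(t_m)$. At the origin, $\sum_mt_m^{j-1}dt_m$ equals $(-1)^{j-1}$ times the differential of the $j$-th elementary symmetric function. It follows that $\eta$ takes the value $-\sum_i{\rm Res}_{P_i}(u\,\omega_i)$ on the tangent vector $\langle F\rangle$. Hence
$$
\sum_{i=1}^N{\rm Res}_{P_i}(u\,\omega_i)=0\qquad\text{for all }u\in A .
$$

Let $\bar A$ be the image of $A$ in $k((x))^N$ under restriction to the germs. It is a ring, so it is orthogonal to itself for the pairing $(u,v)\mapsto\sum{\rm Res}(uv\,\omega_i)$. Choose a linear form $L$ such that $L/X_1$ separates the $P_i$. By Vandermonde, the powers $(L/X_0)^j$ with $j<N$ form a basis of $k((x))^N$. They span a free $k[1/x]$-module $A_0\subset\bar A$ of rank $N$. The orthogonal of $k[1/x]$ for the residue pairing is $x^{-2}k[1/x]dx$, and all the $\omega_i$ are non-zero. So $A_0^\perp$ is also free of rank $N$.

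From $A_0\subset\bar A\subset A_0^\perp$ we see that $\bar A$ is free of rank $N$ over $k[1/x]$, and that $\bar A\otimes_{k[1/x]}k((x))=k((x))^N$. Thus ${\rm Spec}\,\bar A$ is a reduced curve in $\pp^n\setminus H_0$ whose branches at infinity are exactly the $V_i$. Its closure $\wt V$ has degree $N$.

Finally $\widehat J(R)=H^1(\wt V,1+\mathfrak m\otimes\mathcal O)$ is the quotient of
$$
\bigoplus_{i=1}^N\big(1+\mathfrak m((x))\big)\big/\big(1+\mathfrak m[[x]]\big)
$$
by the image of $1+\mathfrak m\otimes\bar A$. Summing the $\gamma_i$ over roots defines a homomorphism from this direct sum to $G(R)$. By Lemma 6 it factors through a homomorphism $h:\widehat J\to G$, and $h\circ\alpha_i=\gamma_i$ by construction. $\hfill\square$
\vskip 2mm
\noindent
{\it Proof of Corollary 2.} Translate all tangent vectors to the origin. The tangent directions $[\gamma_i'(t_i)]$ describe germs $V_i$ in $\pp(Lie\,G)=\pp^{g-1}$. The tangent hyperplane $H$ to $\Theta$ at a point contains the $2g-2$ directions given by the two parametrizations of that point. Differentiate this incidence at the origin. Since the Gauss map is \'etale, we find that each $V_i$ is smooth and transversal to $H_0=\pp(T_0\Theta)$.

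We may therefore use $H$ as a coordinate on $\Theta$, and the equality of the two parametrizations becomes the relation of Theorem 4. We obtain a curve $\wt V$ of degree $2g-2$ and a homomorphism $h:\widehat J\to G$. A non-zero invariant form killed by $h^*$ would define a hyperplane containing all the $V_i$. This hyperplane would be $H_0$, contradicting transversality. So $h$ is surjective on Lie algebras.

The $2g-2$ points of $\wt V\cap H_0$ are in linearly general position in $H_0$. They impose at least $\min(2g-2,\,m(g-2)+1)$ conditions on forms of degree $m$. Castelnuovo's argument then gives
$$
\dim\widehat J=h^1(\mathcal O_{\wt V})\le(g-1)+1=g .
$$
Both formal groups are smooth, so $h$ is an isomorphism. $\hfill\square$

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, {\it On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{Br} A. Bridy, {\it Automatic sequences and curves over finite fields}, Algebra Number Theory 11 (2017), 685--712.

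\bibitem{Ch} G. Christol, {\it Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. 9 (1979), 141--145.

\bibitem{Gr} P. Griffiths, {\it Variations on a theorem of Abel}, Invent. Math. 35 (1976), 321--390.

\bibitem{Haz} M. Hazewinkel, {\it Formal groups and applications}, Academic Press, 1978.

\bibitem{HP} G. Henkin, M. Passare, {\it Abelian differentials on singular varieties and variations on a theorem of Lie--Griffiths}, Invent. Math. 135 (1999), 297--328.

\bibitem{Ko} P. Kowalski, {\it Ax--Schanuel condition in arbitrary characteristic}, J. Inst. Math. Jussieu 18 (2019), 1157--1213.

\bibitem{Li1} J. B. Little, {\it Translation manifolds and the converse of Abel's theorem}, Compositio Math. 49 (1983), 147--171.

\bibitem{Li2} J. B. Little, {\it Formal Abel relations for curves in characteristic $p$}, arXiv:2607.09471.

\bibitem{PP} J. V. Pereira, L. Pirio, {\it An invitation to web geometry}, Springer, 2015.

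\bibitem{Ra} J. Rathmann, {\it The uniform position principle for curves in characteristic $p$}, Math. Ann. 276 (1987), 565--579.

\bibitem{SD} B. Saint-Donat, {\it Vari\'et\'es de translation et th\'eor\`eme de Torelli}, C. R. Acad. Sci. Paris 280 (1975), 1611--1612.

\bibitem{We1} M. Weimann, {\it La trace via le calcul r\'esiduel: une nouvelle version du th\'eor\`eme d'Abel inverse, formes ab\'eliennes}, arXiv:math/0405491.

\bibitem{We2} M. Weimann, {\it An interpolation theorem in toric varieties}, arXiv:math/0612357.

\bibitem{Wood} J. A. Wood, {\it A simple criterion for local hypersurfaces to be algebraic}, Duke Math. J. 51 (1984), 235--237.

\end{thebibliography}

\end{document}
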